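\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vel}{\boldsymbol v}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\asy}{\mathrm{asy}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Limit Theorems for Dispersing Billiards\\ with Infinite Cusps of General Shape}
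\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenci, P\`ene and Zhang proved Convergence to Stable Processes (CSP) and Functional Central Limit Theorems (FCLT) for dispersing billiards with symmetric infinite cusps of exact profile $t^{-\beta}$. They excluded the flow at $\beta=1$ and took centered observables of compact support. Under a regularity condition on the walls, we treat cusps that narrow logarithmically, polynomially, exponentially or faster, and that need not be symmetric or alike. For all these tables the map and the flow are ergodic and satisfy a self-normalized central limit theorem. The functional theorems hold if and only if an explicit function of the cusp widths is regularly varying. For power cusps we cover every $\beta>0$, and we replace compact support by a decay condition with the optimal exponent.
\end{abstract}

\tableofcontents

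\part{Introduction}

\section{Background on billiards with infinite cusps}

A planar billiard describes a point that travels at unit speed along straight lines in a table $Q\subset\mathbb R^2$ and is reflected specularly at $\partial Q$. It is dispersing when the boundary is convex as seen by the particle. For bounded tables there is an extensive statistical theory \cite{BSC,CM,CZ}, which includes finite cusps \cite{CM07}. An \emph{infinite cusp} is an unbounded channel between two walls with a common asymptote. Its walls have infinite length, so the collision map preserves an infinite measure.

Lenci \cite{L02,L03} studied the table bounded by two coordinate half-axes and a convex graph. He proved hyperbolicity for a class of graphs containing powers and exponentials, and ergodicity for powers and their regularly varying perturbations. Ergodicity for exponential profiles was left as a conjecture. A weak form of mixing for such tables appears in \cite{AMPS}.

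The closest work is that of Lenci, P\`ene and Zhang \cite{LPZ}, on fully dispersing tables whose cusps have walls $z=\pm\mathfrak c_i/(\beta t^\beta)$ with a common exponent $\beta$. Their Theorems 3--6 give functional limit laws for integrable observables and for centered H\"older observables of compact support. For the flow they assume $\beta\ne1$. They also expect asymmetric cusps to behave like symmetric ones. Limit laws of this type originate with Darling and Kac \cite{DK}. For centered observables see Kasahara \cite{Ka} and Chen \cite{Ch} in probability, and Thomine \cite{Th} in dynamics.

In this paper $Q$ is the complement of the interiors of finitely many disjoint closed convex sets, the \emph{obstacles}. Their boundaries are $C^3$ with curvature $K>0$. Outside a bounded set, $Q$ is a disjoint union of $\mathcal J\ge1$ cusps. In its own Cartesian coordinates a cusp is
$$\{t>\hat t,\ -f_-(t)\le z\le f_+(t)\},\qquad f_\pm(t)\downarrow0 .$$
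Its \emph{width} $w$ and its \emph{length scale} $L$ are defined by
$$w=f_++f_-,\qquad \frac1L=\frac1t+\frac{|w'|}{w}.$$
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. We assume the following for each cusp.

\begin{itemize}
\item[\textbf{(h1)}] For $f=f_+$ and $f=f_-$, as $t\to\infty$,
$$\frac{f''}{|f'|}\approx\frac1t+\frac{|f'|}{w}\approx\frac1L,\qquad \frac{|f'''|}{f''}\lesssim\frac1L .$$
\item[\textbf{(h2)}] The $t$-axis, followed backwards from the cusp, meets $\partial Q$. It is transversal to $\partial Q$ at the first meeting point $q_\asy$.
\end{itemize}

Hypothesis (h2) is that of \cite{LPZ}. Hypothesis (h1) prescribes no rate of decay and no relation between different cusps. It holds in the following two situations.

\begin{itemize}
\item Each wall satisfies $tf''\approx|f'|$ and $t|f'''|\lesssim f''$. Then $f(t)\ge\int_t^{2t}|f'|\gtrsim t|f'(t)|$, so $L\approx t$. The two walls may be unrelated, for instance two different powers.
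\item The walls are $f_\pm=c_\pm f$, where $(f/f')'\to0$ and $|f'f'''|\lesssim (f'')^2$. Then $f''/|f'|\sim|f'|/f\sim1/L$. Examples are $e^{-(\log t)^2}$, $e^{-t^b}$ with $b>0$, and $e^{-e^t}$.
\end{itemize}

We do not treat walls without such regularity. Nor do we treat two cusps facing each other along one line, which (h2) excludes.

\section{Limit theorems for the map and the flow}\label{sec:results}

The flow $\Phi^s$ on $Q\times\mathbb S^1$ preserves the product $\nu$ of area and angle. The collision map $\cF$ acts on the space $\cM$ of outgoing vectors based on $\partial Q$. It preserves $d\mu=\cos\varphi\,dr\,d\varphi$, where $r$ is arc length and $\varphi$ is the angle with the normal. Every statement below applies to both systems. Integrals of observables are taken with respect to $\mu$ or $\nu$, and
$$S_Tg=\sum_{0\le k<T}g\circ\cF^k\quad\text{(map)},\qquad S_Tg=\int_0^Tg\circ\Phi^s\,ds\quad\text{(flow)}.$$
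The symbol $\Longrightarrow$ means convergence in law, as $T\to\infty$, under every absolutely continuous probability measure.

The normalization is read off the widths. For the $i$-th cusp set $\kappa_i(y)=1/|w_i'(w_i^{-1}(y))|$ if $0<y\le w_i(\hat t)$, and $\kappa_i(y)=0$ for larger $y$. Define the nonincreasing functions
$$\sR_i(y)=2\int_0^{\pi/2}\kappa_i\Big(\frac y{\sin\gamma}\Big)d\gamma\quad\text{(map)},\qquad
\sR_i(y)=2\int_0^\infty\kappa_i\big(\sqrt{y^2+u^2}\big)\,du\quad\text{(flow)}.$$
They approximate the duration of a visit to the cusp that turns back at width $y$. Put
\begin{equation}\label{aT}
\frac1{a_T}=2\sum_{i=1}^{\mathcal J}\int_0^\infty\big(1-e^{-\sR_i(y)/T}\big)\,dy .
\end{equation}
For the flow in a table of finite area, put instead $a_T=T/(2\pi\,\mathrm{Area}(Q))$.

From now on $h$ is an integrable observable with integral $1$. In Theorems \ref{thm1} and \ref{thm2}, $g$ is a H\"older observable of compact support with integral $0$. The constant $\sigma_g\ge0$ is given by the Green--Kubo formula \eqref{GK}. Finally, $B$ is a standard Brownian motion independent of all other variables.

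\begin{theorem}[Central Limit Theorem for every profile]\label{thm1}
The map and the flow are conservative and ergodic. The variables $S_Th/a_T$ are tight in $(0,\infty)$ as $T\to\infty$, and
$$\frac{S_Tg}{\sqrt{S_Th}}\Longrightarrow\sigma_gB_1 .$$
Along any sequence on which $S_Th/a_T\Longrightarrow\Lambda$, we have $(S_Th/a_T,\,S_Tg/\sqrt{a_T})\Longrightarrow(\Lambda,\sigma_gB_\Lambda)$.
\end{theorem}

Recall that $a_T$ is regularly varying with index $\alpha$ if $a_{sT}/a_T\to s^\alpha$ for all $s>0$. Here $\alpha\in[0,1]$, because $a_T$ and $T/a_T$ are nondecreasing. For $\alpha\in(0,1]$ let $\Delta$ be the increasing L\'evy process with $\E e^{-\lambda\Delta(u)}=e^{-u\lambda^\alpha}$, and let $\Delta^{-1}$ be its generalized inverse. For $\alpha=1$ both are the identity.

\begin{theorem}[CSP and FCLT: a necessary and sufficient condition]\label{thm2}
\leavevmode
\begin{itemize}
\item[(a)] If $a_T$ is regularly varying with index $\alpha\in(0,1]$, then, for uniform convergence on compact sets,
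\begin{equation}\label{joint}
\Big(\frac{S_{Ts}h}{a_T},\frac{S_{Ts}g}{\sqrt{a_T}}\Big)_{s\ge0}\Longrightarrow\big(\Delta^{-1}(s),\,\sigma_gB_{\Delta^{-1}(s)}\big)_{s\ge0}.
\end{equation}
\item[(b)] If the index is $0$, then \eqref{joint} holds for finite-dimensional distributions on $s>0$, with all the $\Delta^{-1}(s)$ replaced by one exponential variable of mean $1$.
\item[(c)] Conversely, suppose that for some $b_T>0$ we have $S_{Ts}h/b_T\Longrightarrow\Lambda(s)$ for every $s>0$, with $\Lambda(1)$ not identically zero. Then $a_T$ is regularly varying.
\end{itemize}
\end{theorem}

The following cases are computed in Section \ref{sec:examples}. We set $I_b=\int_0^{\pi/2}\sin^b\gamma\,d\gamma$.

\begin{enumerate}
\item Let all $w_i$ be regularly varying with index $-\beta<0$. For the map, $\alpha=\beta/(\beta+1)$ and
$$\frac1{a_T}\sim2\Gamma(1-\alpha)\sum_iw_i(D_i),\qquad\text{where}\quad\frac{2I_{1+1/\beta}\,D_i}{\beta\,w_i(D_i)}=T.$$
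For the flow with $\beta<1$, we have $\alpha=\beta$ and $1/a_T\sim2\Gamma(1-\beta)(2I_{1/\beta-1}/\beta)^\beta\sum_iw_i(T)$. With the case of finite area, this contains \cite[Theorems 3--6]{LPZ}. Asymmetry enters only through the width.
\item For the flow with $\beta=1$ and infinite area, $\alpha=1$ and $a_T\sim T/(2\pi\sum_i\int_{\hat t}^Tw_i)$. For the tables of \cite{LPZ} this is $T/(4\pi\sum_i\mathfrak c_i\log T)$. So in the case excluded there, the limit is a Brownian motion at scale $\sqrt{T/\log T}$.
\item If $w_i=c_ie^{-\lambda_it}$, the map has $\alpha=1$ and $a_T\sim T/(4\sum_i\lambda_i^{-1}\log T)$.
\item If $w_i=c_i/\log t$, both systems have $\alpha=0$ and $a_T\sim\log T/(2\sum_ic_i)$.
\end{enumerate}

Hypothesis (h1) also allows a profile that follows two different powers on alternating, rapidly growing intervals. For the map, $a_T$ is then not regularly varying, but Theorem \ref{thm1} still applies.

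We next remove compact support. Let $Q_y$ be the table with every cusp cut off at width $y$. Let $\sM(y)$ be the supremum of the sum (map) or integral (flow) of $|g|$ over a single visit to a cusp that stays in $Q_y$.

\begin{theorem}[Observables of unbounded support]\label{thm3}
Suppose that $w_i=O(t^{-\eps})$ for all $i$ and some $\eps>0$. Let the H\"older norm of $g$ over $Q_y$, for a fixed exponent, be bounded by a power of $1/y$. If
$$\int_0^1\sM(y)^2\,dy<\infty,$$
then $g$ is integrable. If its integral is $0$, then Theorems \ref{thm1} and \ref{thm2} hold for $g$.
\end{theorem}

\begin{corollary}[Power cusps: the optimal exponent]\label{cor}
Let $w_i\sim c_it^{-\beta}$ for all $i$, with $\beta>0$. Set $b_*=1+\beta/2$ for the map and $b_*=1-\beta/2$ for the flow. Let $g$ have integral $0$ and polynomially growing H\"older norms.
\begin{itemize}
\item[(a)] If $\sum_k\sup_{2^k\le t\le2^{k+1}}|t^{b_*}g|^2<\infty$ in every cusp, then \eqref{joint} holds. This covers $g=O(t^{-b})$ for every $b>b_*$.
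\item[(b)] If $g\ge ct^{-b_*}$ far out in one cusp, with $c>0$, then \eqref{joint} fails for every value of $\sigma_g$.
\end{itemize}
\end{corollary}

For instance, when $\beta>2$ the flow satisfies the weak invariance principle for all bounded H\"older observables.

The proofs use no result of \cite{LPZ}, but we take from it the plan of inducing and then proving a joint limit with the return times. The study of corner series through an almost conserved quantity follows \cite{CM07,LPZ}. Section \ref{sec:corner} and the appendices adapt it to general profiles.

Section \ref{sec:induced} proves directly that the induced map mixes fast. We use the one-step expansion idea of \cite{CM,CZ}, but measure densities by their variation, as Lasota and Yorke \cite{LY} did for interval maps. This avoids homogeneity strips and uniform H\"older bounds on distortion. We then prove an approximate Markov property, in the spirit of \cite{BSC}. Ergodicity comes from a Hopf argument phrased in terms of perimeter. Functions of bounded variation also figure in the recent preprint \cite{3D} on billiards in dimension three, and we claim no priority for that device.

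In Part \ref{part3}, a monotonicity argument takes the place of the point processes of \cite{LPZ}. It needs no regular variation.

\part{Properties of billiards with general cusps}

\section{The corner series}\label{sec:corner}

Constants $C,c>0$ and $\vt\in(0,1)$ may change from line to line. Tangential contacts are not counted as collisions. In each cusp we place the origin at $q_\asy$ and take $\hat t$ large. This affects neither (h1) nor the asymptotics of $a_T$. Let $x_\asy\in\cM$ be the vector at $q_\asy$ pointing along the axis. Set
$$\psi=\frac wL=|w'|+\frac wt,\qquad \varsigma=\log\frac tw,\qquad\text{so that}\quad\varsigma'=\frac1L .$$
We call two abscissae \emph{comparable} if their values of $\varsigma$ differ by $O(1)$.

\begin{lemma}\label{scales}
On each wall $f$ we have $\psi\approx|f'|+w/t$ and $K\approx|f'|/L$. The logarithms of $t,w,f,|f'|,K,\psi,L$ are Lipschitz functions of $\varsigma$. Moreover $-(\log\psi)'\approx1/L$. In particular, $t$ and $t'$ are comparable exactly when $w\psi(t)\approx w\psi(t')$.
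\end{lemma}

\begin{proof}
We have $-\psi'=w''+\psi/t\approx|w'|/L+\psi/t=\psi/L$. The remaining claims follow at once from (h1), except the one about $f$. An interval of $\varsigma$-length $1$ has length $\approx L$. Integrating $|f'|$ over it gives $f\gtrsim L|f'|$, which proves that claim.
\end{proof}

A \emph{corner series} is a maximal run of consecutive collisions in one cusp. Number them $1,\dots,N$, and let $0$ and $N+1$ denote the collisions before and after. The collisions of the series alternate between the walls. Let $t_n$ be the abscissa of the $n$-th, let $\alpha_n=\arctan|f'(t_n)|$ for the wall $f$ that is hit, and let $\tau_n$ be the length of the next flight.

Let $\gamma_n\in(0,\pi)$ be the angle between the velocity and the wall oriented towards infinity, so that $\sin\gamma_n=\cos\varphi_n$. The $n$-th flight makes with the axis the angle
\begin{equation}\label{angles}
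v_n=\gamma_n+\alpha_n=\gamma_{n+1}-\alpha_{n+1}.
\end{equation}
The \emph{depth} of the series is $D=\max t_n$, and its \emph{turning width} is $H=w(D)$. Its \emph{duration} $R$ is $N+1$ for the map and $\tau_0+\dots+\tau_N$ for the flow. The next proposition is proved in Appendix \ref{appA}.

\begin{proposition}\label{corner}
Every corner series is finite, and $N\to\infty$ if and only if $D\to\infty$. In that limit $t_1,t_N\to\infty$, and the entry and exit flights converge to the axis. For large $N$ the following statements and their time reversals hold.
\begin{itemize}
\item[(1)] $w(t_n)\sin\gamma_n\approx H$ for $2\le n\le N-1$.
\item[(2)] $\gamma_1\lesssim\psi(t_1)$, $\tau_1\gtrsim L(t_1)$ and $v_1\approx\gamma_2\approx\psi(t_2)$. Hence $H\approx w\psi(t_2)\approx w\psi(t_{N-1})$.
\item[(3)] For each small $\eps>0$ and $N\ge N(\eps)$,
$$(1-C\eps)\,\sR((1+\eps)H)\le R\le(1+C\eps)\,\sR((1-\eps)H).$$
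\item[(4)] Two series in the same cusp with the same $N$ have $H\approx H'$.
\end{itemize}
\end{proposition}

\section{Properties of the induced system}\label{sec:induced}

Fix a large $N_0$ and call a series \emph{long} if $N\ge N_0$. As in \cite{CM07}, let $M$ be the set of collisions that belong to no long series. By Proposition \ref{corner} and (h2), the set $M$ is bounded, and a long series is preceded and followed by uniformly transversal collisions near $q_\asy$. The boundary of $M$ in $\cM$ consists of images, under boundedly many iterations, of tangential contacts in a bounded region. It is thus a finite union of monotone arcs and has finite length. Flights with an endpoint in $M$ have length at least some $\tau_{\min}>0$.

For $x\in M$ let $N(x)$ be the length of the long series that follows $x$, and put $N(x)=0$ if there is none. The return map is $F=\cF^{N+1}$. It is invertible and time-reversible, and it preserves $\PP=\mu|_M/\mu(M)$. We write $\E$ for the corresponding expectation. The duration $R$ is defined as above for all $x\in M$, and $R_n=\sum_{k<n}R\circ F^k$. The map is the tower over $F$ with height $R$, and the flow is the suspension with roof $R$. Both are therefore conservative.

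The inward flux of $\nu$ through a section of length $y$ is $2y$. A series with $H<y$ crosses that section inwards exactly once. Hence, for each cusp and small $y$,
\begin{equation}\label{flux}
\mu\{x\in M:\ x\text{ starts a series in this cusp with }H<y\}=2y .
\end{equation}

\subsection{Coding}

The \emph{symbol} of $x\in M$ is the list of obstacles hit from $x$ to $Fx$, together with the cusp if $N(x)>0$. For $I\subset\mathbb Z$, let $\cA_I$ be the $\sigma$-algebra generated by the symbols of $F^kx$, $k\in I$. The atoms of $\cA_{[-m,m)}$ are the \emph{$m$-cylinders}.

A symbol with $N=0$ has \emph{level} $0$. Any other symbol has level $j\ge1$ if the supremum of $H$ over it lies in $(2^{-j-1},2^{-j}]$. Let $A_j\subset M$ be the set of points of level $j$. By Proposition \ref{corner} and \eqref{flux}, $H\approx2^{-j}$ on $A_j$ for $j\ge1$, and $\PP(A_j)\lesssim2^{-j}$.

In each cusp define $t^{(j)}$ by $w\psi(t^{(j)})=2^{-j}$. At level $j$, both $t_2$ and $t_{N-1}$ are comparable to $t^{(j)}$. Let $\eps_j$ be the sum over the cusps of $L(t^{(j)})/(t^{(j)})^2$. For the finitely many $j$ below the levels of long series, put $\eps_j=1$. Since $t^{(j+1)}-t^{(j)}\approx L(t^{(j)})$,
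\begin{equation}\label{summable}
\sum_j\eps_j\lesssim1+\int_{\hat t}^\infty\frac{dt}{t^2}<\infty .
\end{equation}
This bound is the reason why the rate of decay of $w$ plays no role in the present section.

\begin{lemma}\label{close}
\leavevmode
\begin{itemize}
\item[(a)] On each atom of $\cA_{[0,n)}$, the oscillation of $R_n$ is at most $C$.
\item[(b)] Let $x,x'$ lie in one $m$-cylinder, $m\ge3$. Corresponding flights between the returns $-1$ and $2$ satisfy $\tau|\vel-\vel'|^2\le C\vt^m$, where $\vel,\vel'$ are the velocities.
\item[(c)] Apart from cylinders of total measure at most $C\vt^m$, every $m$-cylinder $Z$ satisfies $\operatorname{diam}Z+\operatorname{diam}FZ\le C\vt^m$. In particular, the symbols generate the Borel sets mod $0$.
\end{itemize}
\end{lemma}

\begin{proof}
At a collision at $q$ the velocity changes by $2\cos\varphi\,\nn$, where $\nn$ is the unit normal. By convexity, $\langle\nn,q'-q\rangle\le0$ for every $q'$ in the same obstacle.

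(a) Only the flow needs proof. Sum the inequalities $\tau_l'\ge\langle\vel_l,q'_{l+1}-q'_l\rangle$ and subtract the equalities $\tau_l=\langle\vel_l,q_{l+1}-q_l\rangle$. After summation by parts the interior terms are nonnegative and the two boundary terms are bounded. Then exchange the two orbits.

(b) Consider $\mathsf q=\langle q-q',\vel-\vel'\rangle$ at corresponding collisions. This is a two-orbit version of the usual monotone form. It does not decrease at a collision, and it increases by $\frac12(\tau+\tau')|\vel-\vel'|^2$ along a flight. Let $\mathsf q_k$ be its value just after the $k$-th return. At a return, the formula for $\nn$ and the lower bound on $K$ give
\begin{equation}\label{dq}
|q-q'|\lesssim|\nn-\nn'|\lesssim\big(|\vel_--\vel_-'|+|\vel_+-\vel_+'|\big)/\cos\varphi .
\end{equation}
So $|\mathsf q_k|\le C(\mathsf q_{k+1}-\mathsf q_{k-1})$ whenever $\cos\varphi\ge c$ at the $k$-th return. For small $c$ such $k$ occur with bounded gaps. Otherwise the orbit would be almost straight over a distance larger than the diameter of the region under $M$.

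Thus a positive value of $\mathsf q_k$ grows exponentially in forward time, and a negative value grows exponentially in backward time. As $|\mathsf q_k|\le C$ for $|k|<m$, we get $|\mathsf q_k|\le C\vt^m$ for $|k|\le2$. This proves (b).

(c) Use (b), \eqref{dq} and $\PP(\cos\varphi<\eps)\lesssim\eps^2$.
\end{proof}

\subsection{Unstable curves}

We recall some standard optics \cite[Chapters 3--4]{CM}. A $C^2$ curve $W\subset M$ is \emph{unstable} if its slope $\mathcal V=d\varphi/dr$ lies in $[K,K+1/\tau_{\min}]$. Stable curves are the time reversals of unstable ones. We parametrize $W$ by the direction $\theta$ of the outgoing velocity, so that $d\theta=(K+\mathcal V)|dr|$. The outgoing wave front has radius of curvature $p=\cos\varphi/(K+\mathcal V)\le p_{\max}$.

The \emph{pieces} of $W$ are the maximal open arcs of constant symbol. They cover $W$ up to a countable set, and $F$ maps each of them smoothly onto an unstable curve. Put $\cR_n=2K_n/\cos\varphi_n$. The transversal and angular spreads of the beam, per unit of $\theta$, satisfy
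\begin{equation}\label{jacobi}
(\xi_0,\eta_0)=(p,1),\qquad\xi_n=\xi_{n-1}+\tau_{n-1}\eta_{n-1},\qquad\eta_n=\eta_{n-1}+\cR_n\xi_n .
\end{equation}
On a piece, $r_n$ and $\varphi_n$ are monotone, and for $n\ge1$
\begin{equation}\label{motion}
|dr_n|=\frac{\xi_n\,d\theta}{\cos\varphi_n},\qquad K_n|dr_n|=\frac{\eta_n-\eta_{n-1}}2\,d\theta,\qquad|d\varphi_n|=\frac{\eta_n+\eta_{n-1}}2\,d\theta .
\end{equation}
The map $F$ expands $\theta$ by the factor $J=\eta_{N+1}\ge1+c$. The image has radius $p'=\xi_{N+1}/J$.

To measure distortion, replace $p$ in \eqref{jacobi} by a constant $p_*\in[0,p_{\max}]$, and let $G$ be $\xi_{N+1}$ or $\eta_{N+1}$. Let $\cD$ be the supremum of $|d\log G/d\theta|$ over these choices. The matrices in \eqref{jacobi} have determinant $1$, so the chain rule gives
\begin{equation}\label{chain}
|d\log J|\le\cD\,d\theta+C|dp|,\qquad|dp'|\le C\cD\,d\theta+J^{-2}|dp| .
\end{equation}
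Since $G$ is affine in each $\cR_n$ and each $\tau_n$, with nonnegative coefficients,
\begin{equation}\label{dlogG}
d\log G=\sum_{n=1}^{N+1}c_n\,d\log\cR_n+\sum_{n=0}^Ne_n\,d\tau_n,\qquad0\le c_n\le1,\quad0\le e_n\le1/\tau_n .
\end{equation}
The main geometric estimate is the following. It is proved in Appendix \ref{appB}.

\begin{proposition}\label{expansion}
Fix a cusp and a level $j$ of long series, and let $t=t^{(j)}$. The points of $A_j$ that enter this cusp lie within $Ct\psi(t)$ of $x_\asy$. On any unstable curve, the corresponding pieces $I$ satisfy
$$\sum_I\Big(\sup_I\frac1J+\int_I\frac{\cD}{J}\,d\theta\Big)\lesssim\frac{L(t)}{t^2}.$$
\end{proposition}

A \emph{weighted curve} is an unstable curve carrying a measure $\rho\,d\theta$, with $\rho>0$ of class $C^1$. Let $V$ be the total variation of $\rho$, extended by zero beyond the endpoints, and let $U=\int\rho\,|dp|$. We set
$$\|W\|=V+U+\sup_W(\rho/\cos\varphi).$$
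The image $F^kW$ is a countable collection of weighted curves, the density being divided by $J$ at each step. We write $\|F^kW\|$ for the sum of their norms.

\begin{lemma}[Growth Lemma]\label{growth}
$\|F^kW\|\le C\vt^k\|W\|+C\int\rho\,d\theta$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $\lambda=\sup1/J<1$ and $\eps>0$. We first show that on every sufficiently short curve
\begin{equation}\label{onestep}
\sum_I\sup_I\frac1J\le\lambda+\eps,\qquad\sum_I\int_I\frac\cD J\,d\theta\le\eps .
\end{equation}
By Proposition \ref{expansion} and \eqref{summable}, there is $N_1$ such that the pieces with $N>N_1$ contribute at most $\eps/2$ to either sum.

The other pieces involve boundedly many collisions in a bounded region. As in any dispersing billiard with bounded flights \cite[Chapters 4--5]{CM}, their number is bounded, and the lengths of their images up to the return tend to $0$ with the length of $W$. By \eqref{jacobi}, $1/J\lesssim\cos\varphi_n$ for $1\le n\le N+1$. By \eqref{dlogG}, it follows that $J^{-1}\cD\,d\theta\lesssim\sum_n(|dr_n|+|d\varphi_n|)$ on these pieces. This gives the second inequality.

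For the first, choose $\eps'$ small. The pieces in which every point has some $\cos\varphi_n<\eps'$, $n\ge1$, then contribute at most $\eps/2$. If $W$ is short, there is at most one further piece. Indeed, take two points of $W$ for which all these collisions have $\cos\varphi_n\ge\eps'$. Transversal collisions persist under small perturbations. So if one point starts a long series then so does the other, and both meet the same obstacles in the same order. The thin strips between their flights contain no obstacle, and the length of a deep series is monotone between them (Appendix \ref{appB}, Step 1). Hence the arc joining them has constant symbol. This proves \eqref{onestep}.

Restricting $\rho$ to a subarc does not increase $V$, and $\sup\rho\le V$. Let $V',U'$ be the sums of $V,U$ over the components of $FW$. For short $W$, \eqref{chain} and \eqref{onestep} give
$$V'\le(\lambda+2\eps)V+C_1U,\qquad U'\le\lambda U+C_1\eps V,$$
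with $C_1$ independent of $\eps$. Take $b=2C_1/(1-\lambda)$ and then $\eps$ small. We obtain $V'+bU'\le\vt(V+bU)$.

An arbitrary curve can be cut into short ones at points where $\rho$ is at most its average over an interval of fixed small length. This adds at most $C\int\rho\,d\theta$ to $V$. Hence $V'+bU'\le\vt(V+bU)+C\int\rho\,d\theta$ in general, and this inequality can be iterated.

Finally, the sum of $\sup(\rho/\cos\varphi)$ over the components of $FW$ is at most $CV$. For the boundedly many pieces with $N=0$, use $1/J\lesssim\cos\varphi_1$. For the others, use Proposition \ref{expansion} and $\cos\varphi_{N+1}\ge c$.
\end{proof}

\subsection{Product structure}

Foliate the interior of $M$ by the curves on which the incoming direction $\mathsf u$ is constant. They have slope $K$, and $d\mu=\rho\,d\theta\,d\mathsf u$ with $\rho=p=\cos\varphi/(2K)$. Each has bounded norm. We regard $d\mathsf u$ as a measure on the set of leaves, counting each connected component separately. Its mass is finite because $\partial M$ has finite length.

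Push these weighted curves forward by $F^n$. We obtain a decomposition of $\mu|_M$ into \emph{unstable leaves} $W^u$, on which the symbols at times $-n,\dots,-1$ are constant. Time reversal gives \emph{stable leaves} $W^s$, with transversal measure $d\mathsf s$, on which the symbols at times $0,\dots,n-1$ are constant. By Lemma \ref{growth},
\begin{equation}\label{total}
\int\|W^u\|\,d\mathsf u+\int\|W^s\|\,d\mathsf s\le C .
\end{equation}
Here and below, all constants are independent of $n$.

An unstable and a stable leaf meet at most once. Indeed, one is increasing and the other decreasing, and along each the normal turns by less than $\pi$. On an open set of full measure $(\mathsf u,\mathsf s)$ are smooth local coordinates. Changing variables gives
\begin{equation}\label{product}
d\mu=\frac{\rho^u\rho^s}{\omega}\,d\mathsf u\,d\mathsf s,\qquad
\omega=\frac{(\mathcal V^u+|\mathcal V^s|)\cos\varphi}{(K+\mathcal V^u)(K+|\mathcal V^s|)}\approx\cos\varphi,
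\end{equation}
on the set of pairs of leaves that meet. To see this, note that $\omega$ is the $\mu$-area spanned by the tangent vectors $e^u,e^s$ of the parametrized leaves. Hence $|d\mathsf u(e^s)|=\omega/\rho^u$ and $|d\mathsf s(e^u)|=\omega/\rho^s$.

Let $\delta\le1$. Call $x$ \emph{$(\eps,\delta)$-good} if each of its two leaves contains the arc of radius $\eps$ about $x$, and $\log\rho$ and $p$ oscillate by at most $\delta$ on that arc. Suppose this fails on one leaf. Then the measure $|d\rho|+\rho|dp|$, including the jumps at the endpoints, gives mass at least $c\delta\rho(x)$ to the $\eps$-neighbourhood of $x$. Integrating over $x$ and using \eqref{total}, we get
\begin{equation}\label{bad}
\PP(x\text{ is not }(\eps,\delta)\text{-good})\le C\eps/\delta .
\end{equation}

If $x,y$ are good and $|x-y|\le c\eps$, then $W^u(x)$ and $W^s(y)$ meet within these arcs, at a point $[x,y]$. The \emph{swap} $(x,y)\mapsto([x,y],[y,x])$ is injective, since it only exchanges two stable leaves. By \eqref{product}, its Jacobian with respect to $\mu\otimes\mu$ is
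\begin{equation}\label{swap}
e^{O(\delta)}\,\frac{\omega(x)\,\omega(y)}{\omega([x,y])\,\omega([y,x])}.
\end{equation}

\begin{proposition}\label{three}
Put $u_j=(2^{-j}\eps_j)^{1/2}$, and let $k\ge1$.
\begin{itemize}
\item[(a)] Let $\chi$ be $\cA_{<0}$-measurable and $\phi$ be $\cA_{\ge k}$-measurable, both with values in $[0,1]$. Then $\E(\chi\phi)\le C(\E\chi+\vt^k)(\E\phi+\vt^k)$.
\item[(b)] $\PP(A_i\cap F^{-k}A_j)\le C(2^{-i}+\vt^ku_i)(2^{-j}+\vt^ku_j)$.
\item[(c)] Modify the law of the symbols by making $\cA_{<0}$ and $\cA_{\ge0}$ conditionally independent given the $m$-cylinder, keeping their conditional laws. This changes the law by at most $C\vt^m$ in total variation.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{product}, the density $\rho^u\rho^s/\omega$ is at most $C\|W^u\|\,\|W^s\|$.

(a) We may assume that $\chi$ and $\phi$ depend on finitely many symbols. Take $n$ so large that $\chi$ is constant on unstable leaves at time $0$, and $\phi$ on stable leaves at time $k$. Multiply the weights by $\chi$ and $\phi$, and transport both families to time $\lfloor k/2\rfloor$. By Lemma \ref{growth} and \eqref{total}, their integrated norms are then at most $C(\E\chi+\vt^k)$ and $C(\E\phi+\vt^k)$. Now apply \eqref{product}.

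(b) Restrict the initial foliation to $A_i$ and apply $F$ once. By Proposition \ref{expansion} and \eqref{chain}, each cusp contributes an integrated norm
$$\lesssim t\psi\cdot\frac L{t^2}=\Big(w\psi\,\frac L{t^2}\Big)^{1/2}\le u_i,\qquad t=t^{(i)} .$$
The mass is $\lesssim2^{-i}$. Time reversal exchanges $FA_j$ and $A_j$, so $A_j$ carries a stable family with the analogous bounds. Transport both families to an intermediate time, as in (a).

(c) Choose $x$ according to $\PP$, and then $y$ independently within the $m$-cylinder of $x$. Let $d=C\vt^m$ be the bound of Lemma \ref{close}(c). Put $\eps=d^{1/2}$ and $\delta=d^{1/4}$, and take any $n\ge m$. Outside an event of probability $O(\delta)$, both points are good, have $\cos\varphi\ge\sqrt\delta$, and satisfy $|x-y|\le d$.

Since $\mathcal V=\cos\varphi/p-K$, the slope then oscillates by $O(\sqrt\delta)$ on each of the four arcs. The two unstable arcs do not cross, so their slopes differ by $O(\sqrt\delta+d/\eps)$. The same holds for the stable arcs. Hence \eqref{swap} equals $1+O(\sqrt\delta)$.

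On the times $[-n,n)$, the point $[x,y]$ has the past symbols of $x$ and the future symbols of $y$. In particular the swap keeps both points in their $m$-cylinder. So the law of $[x,y]$ is within $O(\sqrt\delta)$ of $\PP$. Let $n\to\infty$.
\end{proof}

\subsection{Ergodicity and mixing}

\begin{proposition}\label{mixing}
The map $F$ is mixing. Consequently $\cF$ and $\Phi$ are ergodic.
\end{proposition}

\begin{proof}
Let $\cT$ be the intersection, mod $0$, of the past and future tail $\sigma$-algebras of the symbols. It is $F$-invariant and contains all invariant sets. We show that it is trivial. We use basic facts on sets of finite perimeter from \cite[Chapters 2--3]{AFP}.

\emph{Step 1: sets in $\cT$ have uniformly bounded perimeter.} Let $E\in\cT$. Put $\phi_n^-=\E(\one_E|\cA_{[-n,0)})$ and $\phi_n^+=\E(\one_E|\cA_{[0,n)})$. Both tend to $\one_E$ in $L^1$. Fix a compact set $Z$ in the interior of $M$. Let $\eps$ be so small that $\cos\varphi$ varies by a factor at most $2$ on the $C\eps$-balls centered in $Z$. For $(\eps,1)$-good points with $|x-y|\le c\eps$,
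$$\phi_n^-(x)-\phi_n^+(y)=(\phi_n^--\phi_n^+)([x,y]),$$
and the swap has Jacobian $\approx1$. So the integral of $|\phi_n^-(x)-\phi_n^+(y)|$ over such pairs tends to $0$ as $n\to\infty$. Using \eqref{bad} for the other pairs, we obtain
$$\iint_{x\in Z,\ |x-y|\le c\eps}|\one_E(x)-\one_E(y)|\cos\varphi(x)\,dx\,dy\le C\eps^3 .$$
Thus the mollification of $\one_E$ at scale $c\eps$ has gradient bounded in $L^1(Z,\mu)$. Let $\eps\to0$ and then exhaust the interior of $M$. We find that $E$ has locally finite perimeter there, and that its reduced boundary satisfies
\begin{equation}\label{perimeter}
\int_{\partial^*E}\cos\varphi\,d\mathcal H^1\le C,
\end{equation}
with $C$ independent of $E\in\cT$.

\emph{Step 2: the perimeter is zero.} Let $\mathcal S_+\subset\cM$ be the set of points whose forward orbit has a tangential contact or escapes along an axis. Define $\mathcal S_-$ with the backward orbit. Up to countable sets, $\mathcal S_+$ is a countable union of $C^1$ curves of negative slope, and $\mathcal S_-$ is a countable union of $C^1$ curves of positive slope. So $\mathcal S_+\cap\mathcal S_-$ is countable.

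The set $\partial^*E$ is rectifiable. At almost every point where it meets one of these curves, it is tangent to that curve. Hence almost every $x\in\partial^*E$ falls into one of two cases: either $x\notin\mathcal S_+$ and the tangent has $dr\,d\varphi\ge0$, or $x\notin\mathcal S_-$ and the tangent has $dr\,d\varphi\le0$.

In the first case every $F^n$, $n\ge1$, is a diffeomorphism near $x$. By the recursion in \eqref{jacobi}, the value of $\cos\varphi\,|dr|$ on the image of the tangent vector tends to infinity. Apply \eqref{perimeter} to $F^nE\in\cT$. The area formula and Fatou's lemma show that these points form an $\mathcal H^1$-null set. The second case is symmetric. Therefore $\one_E$ is almost everywhere constant on each component of the interior of $M$.

\emph{Step 3: $F$ is ergodic.} Extend an $F$-invariant set to an $\cF$-invariant one. Every point outside $\mathcal S_+\cap\mathcal S_-$ is carried into the interior of $M$ by an iterate of $\cF$ that is a local diffeomorphism. By Step 2, the indicator function is locally constant mod $0$ on an open set with countable complement. It is therefore constant over each obstacle.

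Join two obstacles by a generic segment. Consecutive obstacles along it are linked by a transversal flight, so the constants agree.

\emph{Step 4: $\cT$ is trivial.} The collisions based in a small arc around $q_\asy$ form a connected open subset of $M$. By Step 2 it lies in one atom of $\cT$. Long series map a part of it, of positive measure, into it. So this atom equals its image, and by Step 3 it is all of $M$.

\emph{Step 5: mixing.} We follow Babillot \cite{Ba}. Let $H_\pm$ be the closed span of the weak limit points of $\phi\circ F^{\pm n}$, $n\to\infty$, for $\phi\in L^2$. By the spectral theorem, $\chi\perp H_\pm$ if and only if $\E(\chi\cdot\chi\circ F^n)\to0$. Hence $H_+=H_-$. Since the symbols generate, the functions in $H_+$ are measurable for the future tail, and those in $H_-$ for the past tail. By Step 4 they are constant.
\end{proof}

\subsection{Decay of correlations}

Let $\boldsymbol\beta(n)$ be the total variation distance between the joint law of $\cA_{<0},\cA_{\ge n}$ and the product of their laws. Let $\zeta(n)$ be the supremum of $\|\E(\phi|\cA_{<0})\|_2$ over centered $\cA_{\ge n}$-measurable $\phi$ with $|\phi|\le1$.

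\begin{proposition}\label{rate}
$\boldsymbol\beta(n)\to0$, and $\zeta(n)\le C\exp(-cn^{1/5})$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{three}(c) at times $0$ and $n\ge2m$. This gives
$$\boldsymbol\beta(n)\le C\vt^m+\sum_{Z,Z'}|\PP(Z\cap F^{-n}Z')-\PP(Z)\PP(Z')|,$$
where the sum is over $m$-cylinders. The sum tends to $0$ by mixing and Scheff\'e's lemma. So $\boldsymbol\beta(n)\to0$, and hence $\zeta(n)\to0$.

Now let $\chi$ be $\cA_{<0}$-measurable and $\chi'$ be $\cA_{\ge n}$-measurable, both centered and bounded by $1$. Split each function at $b\ge1$ times its $L^2$ norm. The two truncated parts have covariance at most $2b^2\zeta(n)\|\chi\|_2\|\chi'\|_2$. The remainders have $L^1$ norms at most $\|\chi\|_2/b$ and $\|\chi'\|_2/b$, and we bound the terms containing them by Proposition \ref{three}(a). With $b=\zeta(n)^{-1/3}$ we get
\begin{equation}\label{L2}
|\E(\chi\chi')|\le C\zeta(n)^{1/3}\|\chi\|_2\|\chi'\|_2+C\vt^n .
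\end{equation}

Take $\phi$ as in the definition of $\zeta(4n)$. Set $\chi=\E(\phi|\cA_{<0})$ and $\chi'=\E(\phi|\cA_{[n,3n)})$, so that $\|\chi'\|_2\le\zeta(n)$. Proposition \ref{three}(c) at time $2n$ gives $\|\chi\|_2^2=\E(\chi\phi)=\E(\chi\chi')+O(\vt^n)$. Together with \eqref{L2}, this yields
$$\zeta(4n)\le C\zeta(n)^{4/3}+C\vt^n .$$
For large $C'$, the numbers $x_n=C'(\zeta(n)+\vt^{n/2})$ satisfy $x_{4n}\le x_n^{4/3}$. They decrease to $0$, and $\log(4/3)/\log4>1/5$. The claimed rate follows.
\end{proof}

\part{Proofs of the limit theorems}\label{part3}

\section{Limit theorems for the induced system}

\subsection{Functional Central Limit Theorem}

Let $g$ be centered, and either H\"older with compact support or as in Theorem \ref{thm3}. Let $\tilde g(x)$ be its sum or integral from $x\in M$ up to the next return, and define $\widetilde{|g|}$ and $\tilde h$ likewise. Put $\sM_j=\sup_{A_j}\widetilde{|g|}$. Since $\sM_j\le C+\sM(c2^{-j})$ and $\sM$ is monotone,
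$$\sum_j2^{-j}\sM_j^2<\infty .$$
Thus $\widetilde{|g|}\in L^2$. By Kac's formula this gives the integrability asserted in Theorem \ref{thm3}, and $\E\tilde g=0$. Define
\begin{equation}\label{GK}
W_n(u)=\frac1{\sqrt n}\sum_{k<nu}\tilde g\circ F^k,\qquad\sigma_g^2=\sum_{k\in\mathbb Z}\int_M\tilde g\cdot\tilde g\circ F^k\,d\mu .
\end{equation}

\begin{proposition}\label{FCLT}
The series in \eqref{GK} converges absolutely. Under $\PP$, the processes $\sqrt{\mu(M)}\,W_n$ converge in law to $\sigma_gB$, uniformly on compact sets.
\end{proposition}

\begin{proof}
Put $\phi_j=\tilde g\one_{A_j}$.

\emph{Step 1: approximation by cylinder functions.} We claim that
\begin{equation}\label{approx}
\|\phi_j-\E(\phi_j|\cA_{[-m,m)})\|_2\le C2^{Cj}\vt^m .
\end{equation}
As $\sM_j\lesssim2^{j/2}$, the exceptional cylinders of Lemma \ref{close}(c) can be ignored. Take two points of level $j$ in any other $m$-cylinder. They are $C\vt^m$-close, and so are their images under $F$.

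In the setting of Theorem \ref{thm3} we have $\varsigma(D)\lesssim j$. By Lemma \ref{scales} and Proposition \ref{corner}, the quantities $N$, $\tau_n$, $1/\tau_n$ and $1/K_n$ are then at most $C2^{Cj}$. So is the H\"older norm of $g$ along the series. By Lemma \ref{close}(b), corresponding velocities differ by at most $C2^{Cj}\vt^m$. The same bound follows for $\alpha_n$, which is half the change in $v_n$, and hence for the collision points. Summing along the series gives \eqref{approx}.

If $g$ has compact support, this argument applies to each fixed level. At all large levels only the entry and exit flights meet the support, so $\tilde g$ is a uniformly H\"older function of $(x,Fx)$. This again gives \eqref{approx}.

By Proposition \ref{rate}, the centered function $\bar\phi_j=\phi_j-\E\phi_j$ therefore satisfies
\begin{equation}\label{gordin}
\|\E(\bar\phi_j\circ F^k|\cA_{<0})\|_2+\|\bar\phi_j-\E(\bar\phi_j|\cA_{<k})\|_2\le C2^{Cj}e^{-ck^{1/5}} .
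\end{equation}
Gordin's theorem \cite{Go,HH} says that a centered function for which the left side is summable in $k$ is a stationary $L^2$ martingale difference plus an $L^2$ coboundary. It then satisfies the FCLT with the Green--Kubo variance. This applies to $\sum_{j\le j_0}\bar\phi_j$ for each $j_0$.

\emph{Step 2: covariances.} For $k\ge1$, Proposition \ref{three}(b) gives
$$|\Cov(\phi_i,\phi_j\circ F^k)|\le C\sM_i\sM_j(2^{-i}+\vt^ku_i)(2^{-j}+\vt^ku_j).$$
Use this for $k\le C(i+j+1)^5$, and use \eqref{gordin} for larger $k$. We may assume $\sM_j\ge1$. Then
$$\sum_{k\ge1}|\Cov(\phi_i,\phi_j\circ F^k)|\le C\sM_iz_i\,\sM_jz_j,\qquad z_j=u_j+(j+1)^52^{-j}.$$
By \eqref{summable}, $\sum2^jz_j^2<\infty$. Let $\phi$ be the sum of the $\phi_j$ over any set of levels $j>j_0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{tail}
\sum_{k\in\mathbb Z}|\Cov(\phi,\phi\circ F^k)|\le\delta_0^2:=C\sum_{j>j_0}2^{-j}\sM_j^2 .
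\end{equation}
The same holds for $|\phi|$. As $\delta_0\to0$ when $j_0\to\infty$, the series \eqref{GK} converges absolutely and is the limit of the series for the truncations.

\emph{Step 3: maxima.} It remains to bound the maximal partial sum, up to time $n$, of the centered part of $\tilde g$ above level $j_0$. The levels $j>2\log_2n$ contribute $O(1)$ in $L^1$. Let $\phi$ be the sum over the remaining levels above $j_0$.

Cut time into blocks $[ib,(i+1)b)$ of even length $b\approx n^{1/4}$. Let $X_i$ be the centered sum of $\phi$ over the $i$-th block, and put
$$X_i'=\E(X_i|\cA_{<(i+3/2)b})-\E(X_i|\cA_{<(i-1/2)b}).$$
For $i$ of fixed parity, the $X_i'$ are martingale differences of variance at most $\delta_0^2b$. By \eqref{gordin}, $\|X_i-X_i'\|_2$ decays faster than any power of $n$. So Doob's inequality controls the sums over complete blocks.

Inside a block, the centered partial sums are bounded by the centered block sum of $|\phi|$ plus $2b\E|\phi|$. We apply Chebyshev's inequality and \eqref{tail} to each block. Altogether, the maximal partial sum exceeds $\eps\sqrt n$ with probability at most $C\delta_0^2/\eps^2+o(1)$. Let $j_0\to\infty$.
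\end{proof}

\subsection{Sums of return times}

\begin{proposition}\label{laplace}
Let $n=n_T\approx a_T$, and let $\lambda$ be a positive step function on $[0,1]$. Then
$$\E\exp\Big(-\frac1T\sum_{k<n}\lambda(k/n)\,R\circ F^k\Big)=\exp\Big(-\frac n{\mu(M)}\int_0^1\frac{du}{a_{T/\lambda(u)}}\Big)+o(1).$$
\end{proposition}

\begin{proof}
For the flow in finite area this follows from Birkhoff's theorem. Otherwise $\E R=\infty$, so $T\,\E(1-e^{-R/T})\to\infty$. Any fixed set of levels contributes only $O(1/T)$ to this expectation. Proposition \ref{corner}(3), the identity \eqref{flux} and the concavity of $1-e^{-x}$ therefore give
\begin{equation}\label{Psi}
\int_M(1-e^{-R/T})\,d\mu\sim\frac1{a_T}.
\end{equation}
In particular $a_T\to\infty$ and $a_T=o(T)$. By Lemma \ref{close}(a), we may thus replace $R$ by its infimum over each symbol.

Let $y_j=\sup_{A_j}(1-e^{-R/T})\le1$. Proposition \ref{corner}(3) and the monotonicity of $\sR_i$ give $\sum2^{-j}y_j\lesssim1/n$. For each $j_0$,
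$$\sum_jy_ju_j\le\frac{C(j_0)}T+\Big(\sum_j2^{-j}y_j\Big)^{1/2}\Big(\sum_{j>j_0}\eps_j\Big)^{1/2}.$$
So $\sum y_ju_j=o(n^{-1/2})$. Put $Y_k=1-\exp(-\lambda(k/n)R\circ F^k/T)$. By Proposition \ref{three}(b),
\begin{equation}\label{pairs}
\sum_{k<l<n,\ l-k\le\sqrt n}\E(Y_kY_l)\lesssim n\Big(\frac{\sqrt n}{n^2}+\Big(\sum_jy_ju_j\Big)^2\Big)\longrightarrow0 .
\end{equation}

We must evaluate $\E\prod_k(1-Y_k)$. Cut $[0,n)$ into blocks of length $\lfloor\sqrt n\rfloor$, separated by gaps of length $\lfloor n^{1/4}\rfloor$. Since $\E Y_k\lesssim1/n$, deleting the gaps costs $o(1)$. By Proposition \ref{rate}, the expectation then factors over the blocks up to $o(1)$. By Bonferroni's inequalities, each block gives $1-\sum\E Y_k$ plus an error, and these errors add up to at most \eqref{pairs}. The result is $\exp(-\sum_k\E Y_k)+o(1)$. We conclude by \eqref{Psi}.
\end{proof}

\subsection{Asymptotic independence}

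Let $\sL(T)=\max\{k:R_k\le T\}$ be the number of returns up to time $T$.

\begin{proposition}\label{indep}
Let $T_1,\dots,T_d$ depend on $n$ in any way. Suppose that $(\sL(T_l)/n)_{l\le d}$ converges in law along a sequence $n\to\infty$. Then it converges jointly with $W_n$, and the two limits are independent.
\end{proposition}

\begin{proof}
Fix $u_*>0$. Let $\Xi$ be a Lipschitz function of $(\min(\sL(T_l)/n,u_*))_l$, nondecreasing in each variable and with values in $[0,1]$. Let $Z=\exp(i\sum_k\lambda_kW_n(s_k))$, where the sum is finite and $s_k\le u_*$. Such test functions determine the joint law. By tightness, it suffices to prove $\Cov(\Xi,Z)\to0$.

\emph{Reduction to independent blocks.} Fix $\delta>0$ and take $\lceil u_*/\delta\rceil+3$ consecutive blocks of length $\lfloor\delta n\rfloor$. Shorten each block by $m$ at both ends. Let $X_j$ be the conditional expectation of the increment of $W_n$ over the $j$-th block, given the symbols of the shortened block. Let $Y_j$ be the infimum, given these symbols, of the sum of $R$ over the shortened block.

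Let $m\to\infty$ slowly enough. By \eqref{approx} and \eqref{tail}, $X_j$ differs from the true increment by $o(1)$ in $L^2$. By Lemma \ref{close}(a), $Y_j$ differs from the sum of $R$ over the whole block by $o(n)$ in probability. Since $\boldsymbol\beta(m)\to0$, we may treat the pairs $(X_j,Y_j)$ as the first terms of an infinite i.i.d.\ sequence.

Put $\mathsf N_l=\sup\{j:Y_1+\dots+Y_j\le T_l\}$. Each block lasts at least $c\delta n$, because $R\ge c$. So replacing $\sL(T_l)/n$ by $\delta\mathsf N_l$ changes $\Xi$ by $O(\delta)+o(1)$ in $L^1$. Likewise, at a cost $O(\sqrt\delta)+o(1)$, we replace $Z$ by a product of $O(1/\delta)$ factors $Z_j=e^{i\lambda_j'X_j}$ with $\lambda_j'$ bounded. Put $z_j=\E Z_j$. Proposition \ref{FCLT} gives $\|Z_j-z_j\|_4\le C\sqrt\delta+o(1)$.

\emph{Deleting one block.} Let $\Xi^{(j)}$ be computed from the sequence with its $j$-th term deleted. It has the same law as $\Xi$, and it does not involve $(X_j,Y_j)$. As all the $Y$'s are nonnegative, the deletion lowers each $\mathsf N_l$ by at most $1$. Hence $\Xi^{(j)}\ge\Xi-C\delta$. The two means are equal, so
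$$\E|\Xi^{(j)}-\Xi|\le2C\delta .$$
Now write
$$\prod_jZ_j-\prod_jz_j=\sum_j\Big(\prod_{k<j}Z_k\Big)(Z_j-z_j)\prod_{k>j}z_k .$$
The $j$-th term multiplied by $\Xi^{(j)}$ has mean zero. By H\"older's inequality,
$$\Big|\Cov\Big(\Xi,\prod_jZ_j\Big)\Big|\le\sum_j\|\Xi-\Xi^{(j)}\|_{4/3}\,\|Z_j-z_j\|_4\le C\delta^{-1}\delta^{3/4}\delta^{1/2}+o(1).$$
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Limit theorems for the billiard}

\subsection{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

The previous section covers both classes of observables, so Theorem \ref{thm3} is proved together with the other two. Conservativity and ergodicity were shown in Section \ref{sec:induced}.

Let $n=\lfloor\mu(M)a_T\rfloor$ and $\Lambda_T(s)=\sL(Ts)/n$. Proposition \ref{laplace} gives $\E\exp(-R_{\lfloor un\rfloor}/T)\to e^{-u}$. For any $k$,
$$\PP(\sL(T)\ge k)\le e\,\E e^{-R_k/T},\qquad\PP(\sL(T)<k)\le2\,\E(1-e^{-R_k/T}).$$
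So $\Lambda_T(1)$ is tight in $(0,\infty)$. The same holds for each $\Lambda_T(s)$, $s>0$, since $a_{Ts}\approx a_T$.

Apply Birkhoff's theorem to $\tilde h$ and $\widetilde{|h|}$. Note also that $\max_{k\le n}\widetilde{|g|}\circ F^k=o(\sqrt n)$, because $\widetilde{|g|}\in L^2$. We obtain, in probability and uniformly for bounded $s$,
\begin{equation}\label{reduce}
\frac{S_{Ts}h}{a_T}=\Lambda_T(s)+o(1),\qquad\frac{S_{Ts}g}{\sqrt{a_T}}=\sqrt{\mu(M)}\,W_n(\Lambda_T(s))+o(1).
\end{equation}

It is enough to work under $\PP$. Indeed, an absolutely continuous initial law induces, at the first visit to $M$, an absolutely continuous law on $M$. The initial stretch of orbit does not affect \eqref{reduce}, since $R\ge c$. Moreover, composition with $F$ changes $W_n$ and $\Lambda_T$ by $o(1)$ in probability. For variables with this property and ergodic $F$, convergence in law under one absolutely continuous probability implies it under all of them \cite[Theorem 1]{Z}.

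\emph{Theorem \ref{thm1}.} Suppose that $\Lambda_T(1)$ converges in law to $\Lambda$ along a sequence. Propositions \ref{FCLT} and \ref{indep} and \eqref{reduce} give the joint limit $(\Lambda,\sigma_gB_\Lambda)$. Here $\Lambda>0$ almost surely, so $B_\Lambda/\sqrt\Lambda$ is standard normal. By tightness every sequence has such a subsequence, which proves the theorem.

\emph{Theorem \ref{thm2}(a).} By Proposition \ref{laplace}, the finite-dimensional distributions of $R_{\lfloor un\rfloor}/T$ converge to those of $\Delta(u)$. Since $\Delta$ is strictly increasing, those of $\Lambda_T$ converge to those of the continuous process $\Delta^{-1}$. Monotonicity makes the convergence uniform on compact sets. We conclude by Propositions \ref{FCLT} and \ref{indep} and \eqref{reduce}.

\emph{Theorem \ref{thm2}(b).} Now $\E\exp(-\lambda R_{\lfloor un\rfloor}/T)\to e^{-u}$ for every $\lambda>0$. Hence $\PP(\Lambda_T(s)\ge u)\to e^{-u}$ for every $s>0$. The variables $\Lambda_T(s)$ are monotone in $s$ and have the same limit law, so their differences tend to $0$ in probability. We conclude as before.

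\emph{Theorem \ref{thm2}(c).} Tightness in $(0,\infty)$ forces $b_T\approx a_T$. By Fubini's theorem, there is $u>0$ that is not an atom of $\Lambda(s)$ for almost every $s$. With $k=\lfloor u\mu(M)b_T\rfloor$, the quantity
$$\E e^{-\lambda R_k/T}=\int_0^\infty\lambda e^{-\lambda s}\,\PP(\sL(Ts)\ge k)\,ds$$
then converges for every $\lambda>0$. By Proposition \ref{laplace} it equals $\exp(-ub_T/a_{T/\lambda})+o(1)$. So $a_{T/\lambda}/a_T$ has a finite positive limit for every $\lambda>0$. This is regular variation \cite[Theorem 1.4.1]{BGT}.\qed

\subsection{Proof of Corollary \ref{cor}}

(a) Consider the part of a visit spent in $2^k\le t\le2^{k+1}$. By \eqref{angles}, it contains $\lesssim1/|w'(2^{k+1})|\approx2^{k(\beta+1)}$ collisions. It lasts a time $\lesssim2^k$: flights with $|\cos v_n|\ge1/2$ have horizontal speed at least $1/2$, and each of the others contributes $\lesssim2^{-k\beta}$. For both the map and the flow, the duration is thus $\lesssim2^{k(b_*+\beta/2)}$.

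Let $G_k$ be the supremum of $|t^{b_*}g|$ over this range, in all cusps. Then
$$\int_0^1\sM^2\,dy\lesssim1+\sum_k\Big(\sum_{l\le k}2^{-(k-l)\beta/2}G_l\Big)^2\lesssim1+\sum_kG_k^2,$$
and Theorem \ref{thm3} applies.

(b) A deep series in the given cusp has $\tilde g\gtrsim D^{\beta/2}\approx H^{-1/2}$. Count such series with $H<1/n$ among the first $n$ returns, where $n=\lfloor\mu(M)a_T\rfloor$. The count has mean $\approx1$ by \eqref{flux}, and bounded second moment by Proposition \ref{three}(b). So it is positive with probability bounded below. This remains true if we also require $R_n\le Ts_0$, for a large fixed $s_0$.

During such a series, the second process in \eqref{joint} changes by at least a fixed constant, while the first changes by $o(1)$. The second coordinate of the proposed limit is a continuous function of the first. So \eqref{joint} cannot hold.\qed

\subsection{The normalization in the examples}\label{sec:examples}

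Let $w$ be regularly varying with index $-\beta<0$. By convexity $|w'|\sim\beta w/t$, so $\kappa(y)\sim w^{-1}(y)/(\beta y)$ has index $-1-1/\beta$. The substitution $u=y\cot\gamma$ turns the formula for the flow into
\begin{equation}\label{Rflow}
\sR(y)=2\int_0^{\pi/2}\kappa\Big(\frac y{\sin\gamma}\Big)\frac{y\,d\gamma}{\sin^2\gamma}.
\end{equation}
Potter's bounds and dominated convergence give
$$\sR(w(D))\sim\frac{2I_{1+1/\beta}}\beta\,\frac D{w(D)}\quad\text{(map)},\qquad\sR(w(D))\sim\frac{2I_{1/\beta-1}}\beta\,D\quad\text{(flow)}.$$
The integral in \eqref{aT} equals $T^{-1}\int_0^\infty e^{-x/T}\sR^{-1}(x)\,dx$. By Karamata's theorems \cite{BGT}, it is asymptotic to $\Gamma(1-\alpha)\sR^{-1}(T)$ if $\sR^{-1}$ has index $-\alpha>-1$. It is asymptotic to $T^{-1}\int_0^T\sR^{-1}$ if the index is $-1$.

This gives Example 1. It gives Example 2 because there $\sR^{-1}(x)\sim w(x/\pi)\sim\pi w(x)$. For Example 3 use $\sR(y)\sim2/(\lambda y)$, and for Example 4 use $\log\sR(y)\sim c/y$.

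\part{Appendices}
\appendix

\section{Proof of Proposition \ref{corner}}\label{appA}

Put $\alpha_\pm(t)=\arctan|f_\pm'(t)|$ and $A=\alpha_++\alpha_-\sim|w'|$. We may assume $A\le1/10$. By \eqref{angles}, the angles $\gamma_n$ increase. Let $k$ be the index of the deepest collision, so that $v_n\le\pi/2$ for $n<k$. Then
\begin{equation}\label{incr}
A(t_{n+1})\le\gamma_{n+1}-\gamma_n\le A(t_n)\quad(n<k),\qquad|\gamma_k-\pi/2|\le A(D).
\end{equation}
In particular $\gamma_n\ge A(t_n)$ for $2\le n\le k$. By time reversal, it suffices to study $n\le k$.

\emph{Step 1: the Clairaut relation, and Item (1).} Let $2\le n<k$, and say that the $n$-th collision is on the upper wall. Let $\tan\bar\alpha_\pm$ be the mean of $|f_\pm'|$ on $[t_n,t_{n+1}]$. From
$$\tau_n\sin v_n=f_+(t_n)+f_-(t_{n+1}),\qquad\tau_n\cos v_n=t_{n+1}-t_n,$$
we obtain
$$w(t_n)=\tau_n\frac{\sin(v_n+\bar\alpha_-)}{\cos\bar\alpha_-},\qquad w(t_{n+1})=\tau_n\frac{\sin(v_n-\bar\alpha_+)}{\cos\bar\alpha_+}.$$
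Let $H_n$ be $w(t_n)\sin\gamma_n$ times the cosine of the angle of the opposite wall at $t_n$. Then
$$\frac{H_{n+1}}{H_n}=\frac{\sin(v_n-\bar\alpha_+)}{\sin(v_n-\alpha_+(t_n))}\cdot\frac{\sin(v_n+\alpha_-(t_{n+1}))}{\sin(v_n+\bar\alpha_-)}\cdot\frac{\cos\bar\alpha_-}{\cos\alpha_-(t_n)}\cdot\frac{\cos\alpha_+(t_{n+1})}{\cos\bar\alpha_+}.$$
In each fraction the two arguments differ by at most $A(t_n)-A(t_{n+1})$. The arguments of the sines lie in $[\gamma_n,\pi/2+1/10]$. So $|\log(H_{n+1}/H_n)|\lesssim(A(t_n)-A(t_{n+1}))/\gamma_n$. Summing from $n$ to $k-1$ gives
\begin{equation}\label{clairaut}
w(t_n)\sin\gamma_n=H\exp O\big(A(t_n)/\gamma_n\big),\qquad2\le n\le k .
\end{equation}
This proves Item (1), using convexity only.

\emph{Step 2: the qualitative statements.} In an infinite forward series the $\alpha_n$ would be summable, so $t_n\to\infty$ and the particle would never turn. By Step 1, $H_n$ would stay bounded below, although $w(t_n)\to0$. So every series is finite.

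Since $(N-1)A(D)\le\pi$, large $N$ forces large $D$. Suppose that $t_1$ is bounded and $k\ge2$. Then $v_1\ge\alpha_1\ge c$, so $t_2$ is bounded and $\gamma_2\ge c$. By \eqref{clairaut}, $D$ is bounded. Thus $D\to\infty$ implies $t_1,t_N\to\infty$.

The entry flight stays in the cusp over $[\hat t,t_1]$, so it converges to the axis, and so does the exit flight. Then $\gamma_1\to0$ and $\gamma_N\to\pi$, while the increments of $\gamma_n$ tend to $0$. Hence $N\to\infty$.

\emph{Step 3: Item (2).} Suppose that a segment stays in the cusp over an interval of $\varsigma$-length $1$ ending at $t$. By Lemma \ref{scales}, its slope is $\lesssim w(t)/L(t)=\psi(t)$. Applied to the entry flight, this gives $\gamma_1\le v_1\lesssim\psi(t_1)$.

If $\varsigma(t_2)-\varsigma(t_1)\le1$, then $v_1\lesssim\psi(t_2)$ and $\tau_1\ge w(t_2)/v_1\gtrsim L(t_1)$. Otherwise $\tau_1\gtrsim L(t_1)$ directly, and the same remark applied to the next flight gives $v_1\lesssim\psi(t_2)$.

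Conversely, $v_1\ge\alpha_1\gtrsim|f'(t_2)|$ for the wall $f$ hit first, and $\tan v_1\ge w(t_2)/t_2$. So $v_1\gtrsim\psi(t_2)$ by Lemma \ref{scales}. Finally $\gamma_2=v_1+\alpha_2\approx\psi(t_2)$.

\emph{Step 4: Item (3).} Let $n_0$ be the first index with $\gamma_{n_0}\ge\eps$. Then $\gamma_{n_0}\to\eps$ as $N\to\infty$. Let $n_0\le n<k$ and $\gamma\in[\gamma_n,\gamma_{n+1}]$. By \eqref{clairaut}, both $w(t_n)$ and $w(t_{n+1})$ are asymptotic to $H/\sin\gamma$, uniformly. The quantity $\tau_n\sin v_n$ lies between them. With \eqref{incr}, this gives $\tau_n\sim H/\sin^2\gamma$ and
$$(1-\eps)\,\kappa\Big(\frac{(1+\eps)H}{\sin\gamma}\Big)\le\frac1{\gamma_{n+1}-\gamma_n}\le(1+\eps)\,\kappa\Big(\frac{(1-\eps)H}{\sin\gamma}\Big).$$
Integrate in $\gamma$, using \eqref{Rflow} for the flow. We obtain the required comparison between the duration from $n_0$ to $k$ and the integral over $[\gamma_{n_0},\pi/2]$. The mismatch between $\gamma_k$ and $\pi/2$ costs $O(1)$.

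It remains to treat the part before $n_0$. For the map, the increments of $\gamma_n$ decrease and the integrand increases. So both $n_0$ and the integral over $[0,\gamma_{n_0}]$ are $O(\eps)$ fractions of their totals.

For the flow, the time up to collision $n_0$ is $(1+O(\eps))t_{n_0}$. The substitution $w(t)=y/\sin\gamma$ shows that the integral in \eqref{Rflow} over $[0,\gamma_{n_0}]$ is $(1+O(\eps))(w^{-1}(y/\sin\gamma_{n_0})-\hat t)$. By \eqref{clairaut}, $t_{n_0}$ lies between the values of $w^{-1}(y/\sin\gamma_{n_0})$ at $y=(1\pm\eps)H$. Adding the outgoing half proves Item (3).

\emph{Step 5: Item (4).} Item (3) for the map gives $\kappa(4H)\lesssim N\lesssim\kappa(H/2)$. By (h1), $-d\log\kappa/d\log y=ww''/(w')^2\ge c$. So $N$ determines $H$ up to a bounded factor.\qed

\section{Proof of Proposition \ref{expansion}}\label{appB}

Here $w,\psi,L$ without argument are evaluated at $t=t^{(j)}$, and $\ell=t\psi\lesssim1$. Put $s_n=\sin\gamma_n$. By Proposition \ref{corner}, at level $j$ we have
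\begin{equation}\label{sizes}
\alpha_n+s_n\approx\psi\quad(n=1,N),\qquad s_n\gtrsim\psi\gtrsim\psi(t_n)\quad(2\le n\le N-1).
\end{equation}
By (h2), $\cR_{N+1}\approx1$, so $\eta_{N+1}\approx\xi_{N+1}$. For $n\ge1$, the solutions of \eqref{jacobi} with different values of $p$ agree up to bounded factors. We use this without comment when we combine \eqref{motion} with \eqref{dlogG}.

\emph{Step 1: the pieces.} All long series in this cusp start in a small box around $x_\asy$. We choose the box before $N_0$, so small that Proposition \ref{corner} applies to all its points other than $x_\asy$. The curve $W$ meets the box in an arc, whose rays diverge and are ordered by height. They split into two intervals according to the wall hit first. It suffices to treat one of them.

On this interval the beam stays smooth and divergent for as long as it stays in the cusp. At a boundary point of $\{N\ge n+1\}$ inside $\{N\ge n\}$, the $n$-th flight points out of the cusp and is tangent to the opposite wall. That wall always lies on the same side of the ray. By induction, the sets $\{N\ge n\}$ are nested intervals, each obtained from the previous one by a cut at one end. It is always the same end, because both the orientation of the beam and the side of the opposite wall alternate at each collision. So $N$ is monotone.

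Every piece, except possibly the first and the last, is therefore \emph{full}. This means that at one end the last collision becomes tangential, and at the other end the exit flight is tangent to the opposite wall. Also, $t_1,t_2$ and $s_1$ are monotone on the whole interval.

At level $j$ we have $t_2>t_*$ for some $t_*$ comparable to $t$. On each of the intervals $\{t_1>t_*\}$ and $\{t_1<t_*<t_2\}$, the height at which the orbit first crosses $t=t_*$ is monotone. By \eqref{jacobi}, its derivative is $\gtrsim t$ in absolute value. So the pieces of level $j$ have total length
\begin{equation}\label{length}
\sum_I|I|\lesssim w/t .
\end{equation}

\emph{Step 2: the exit.} Say that the last collision is on the upper wall. Put $\gamma'=\pi-\gamma_N$ and $v'=\pi-v_{N-1}=\alpha_N+\gamma'\approx\psi$. The line of the exit flight has slope $O(\psi)$, and it meets $t=0$ at the height
$$z=f_+(t_N)+t_N\tan(\alpha_N-\gamma').$$
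The preceding flight gives
\begin{equation}\label{chord}
f_+(t_N)+f_-(t_{N-1})+t_N\tan v'=t_{N-1}\tan v'\approx\ell .
\end{equation}
So $|z|\lesssim\ell$. By time reversal, this proves the first claim of the proposition. On a piece, the exit direction and $z$ are monotone, and $|dz|\approx\xi_{N+1}d\theta$. Hence
\begin{equation}\label{spread}
\int_I\Big(\frac{\eta_N}\psi+\frac{\xi_{N+1}}\ell\Big)d\theta\le C .
\end{equation}

Suppose now that $I$ is full. Where $\gamma'\le v'/4$, we have $z>0$, and $z+f_-(t_{N-1})\gtrsim\ell$ by \eqref{chord}. This is the case at one end. At the other end, $\gamma'>v'/2$ and $z\le-f_-(t_{N-1})$. By Lemma \ref{scales}, $f_-(t_{N-1})$ varies by a bounded factor on $I$. It follows that
\begin{equation}\label{full}
\int_{I\cap\{\gamma'\ge v'/4\}}J\,d\theta\gtrsim\ell .
\end{equation}

\emph{Step 3: the coefficients in \eqref{dlogG}.} Write $G=\eta_n^*\xi_n+\xi_n^*\eta_n$. The dual variables are nonnegative and satisfy $\xi_n^*=\xi_{n+1}^*+\tau_n\eta_n^*$ and $\eta_{n-1}^*=\eta_n^*+\cR_n\xi_n^*$. Then
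$$c_n=\frac{\cR_n\xi_n^*\xi_n}G,\qquad e_n=\frac{\eta_n^*\eta_n}G,\qquad e_{n-1}-e_n=\cR_n\frac{\xi_n^*\eta_{n-1}-\eta_n^*\xi_n}G .$$
Consequently
\begin{equation}\label{coef}
|e_{n-1}-e_n|\le\cR_n,\qquad c_n\le\cR_n\min\Big(\frac{\xi_n}{\eta_n},\frac{\xi_n^*}{\eta_n^*}\Big),\qquad1-c_n\le\frac1{\cR_n}\Big(\frac1{\tau_{n-1}}+\frac1{\tau_n}\Big).
\end{equation}
By the law of reflection, $d\tau_n=\langle\vel_{n+1},dq_{n+1}\rangle-\langle\vel_n,dq_n\rangle$. Sum by parts in \eqref{dlogG}. Collisions $0$ and $N+1$ then contribute $O(\xi_{N+1})\,d\theta$. Each collision $1\le n\le N$ contributes the three terms
\begin{equation}\label{terms}
c_n\,d\log K_n,\qquad-c_n\,d\log s_n,\qquad(e_{n-1}-e_n)\langle\vel_n,dq_n\rangle .
\end{equation}

\emph{Step 4: the intermediate collisions.} Let $2\le n\le N-1$. By \eqref{motion} and \eqref{coef}, each of the last two terms in \eqref{terms} is at most $\cR_n\xi_n\,d\theta/s_n=(\eta_n-\eta_{n-1})\,d\theta/s_n$ in absolute value. By \eqref{sizes}, they add up to $O(\eta_N/\psi)\,d\theta$.

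For the first term, Proposition \ref{corner}(1) gives $L(t_n)s_n\approx w\psi/\psi(t_n)\gtrsim w$. So $|d\log K_n|\lesssim\xi_n\,d\theta/w$. Put $b_n=\xi_n^*\eta_n/G\in[0,1]$. Then $c_n=b_n-b_{n-1}+\tau_{n-1}e_{n-1}$. Since $\eta_{n-1}^*\xi_n\le G$, we also have $\tau_{n-1}e_{n-1}\xi_n\le\xi_n-\xi_{n-1}$. As $\xi_n$ increases, summation by parts gives
$$\sum_{n\le N-1}c_n\xi_n\le2\xi_{N-1}.$$
Next, $\cR_{N-1}\approx\alpha_{N-1}/w$ and $\tau_{N-1}+\tau_N\gtrsim t$. By Lemma \ref{scales},
\begin{equation}\label{last}
\frac{\xi_{N+1}}{\xi_{N-1}}\ge1+(\tau_{N-1}+\tau_N)\cR_{N-1}\gtrsim\frac tw\Big(\frac wt+\alpha_{N-1}\Big)\approx\frac\ell w=\frac tL .
\end{equation}
So the first terms add up to $O(\xi_{N+1}/\ell)\,d\theta$.

\emph{Step 5: the first and last collisions.} For $n=1$ and $n=N$ we claim that
\begin{equation}\label{ends}
c_n\lesssim\alpha_n/\psi,\qquad1-c_n\lesssim s_n/\psi,\qquad|e_{n-1}-e_n|\lesssim K_n/\psi .
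\end{equation}
Recall that $K_n\approx\alpha_n/L(t_n)$, and that $\tau_{n-1},\tau_n\gtrsim L(t_n)$ by Proposition \ref{corner}(2). Fix a small $c>0$.

If $\alpha_n\ge c\psi$, the first bound is trivial. The second follows from \eqref{coef}, and the third from $e_{n-1},e_n\lesssim1/L(t_n)$.

If $\alpha_n<c\psi$, then $s_n\approx\psi$. The second bound is now trivial, and the third follows from \eqref{coef}. Since $s_n\lesssim\psi(t_n)\approx\alpha_n+w(t_n)/t_n$ and $c$ is small, we have $\psi(t_n)\approx w(t_n)/t_n$. That is, $L(t_n)\approx t_n$. Also $\xi_1/\eta_1\lesssim t_1$ and $\xi_N^*/\eta_N^*\lesssim t_N$. So \eqref{coef} gives $c_n\lesssim\cR_nt_n\approx\alpha_n/\psi$. This proves \eqref{ends}.

By \eqref{ends} and \eqref{motion}, the terms \eqref{terms} for these $n$ add up to $-d\log s_n+O(\eta_N/\psi)\,d\theta$. Altogether, for every choice of $G$,
\begin{equation}\label{distortion}
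|d\log(Gs_1s_N)|\lesssim\Big(\frac{\eta_N}\psi+\frac{\xi_{N+1}}\ell\Big)d\theta .
\end{equation}

\emph{Step 6: conclusion.} By \eqref{spread} and \eqref{distortion}, each piece has a constant $\Gamma_I$ such that $1/J\approx\Gamma_Is_1s_N$ on $I$. The functions $s_1,s_N$ are monotone on $I$, and $s_N\lesssim\psi$. Using \eqref{distortion} again,
\begin{equation}\label{piece}
\sup_I\frac1J+\int_I\frac\cD J\,d\theta\lesssim\Gamma_I\psi\sup_Is_1=\Gamma_I\psi\inf_Is_1+\Gamma_I\psi\operatorname*{osc}_Is_1 .
\end{equation}

Setting $\cR_n=0$ multiplies $G$ by $1-c_n$. The second bound in \eqref{ends} holds whatever the values of the other $\cR$'s. When $\cR_1=\cR_N=0$, we still have $\xi_{N-1}\gtrsim t$ and \eqref{last}. Hence
$$J\gtrsim\frac{\psi^2}{s_1s_N}\,\frac{t^2}L,\qquad\text{that is,}\qquad\Gamma_I\psi^2\lesssim\frac L{t^2}.$$
This bounds \eqref{piece} for the at most two pieces that are not full. It also bounds the sum of the oscillation terms, since $s_1$ is monotone and $s_1\lesssim\psi$ at level $j$.

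For a full piece, \eqref{full} gives $\Gamma_I\psi\inf_Is_1\lesssim|I|/\ell$. By \eqref{length}, these terms add up to $\lesssim w/(t\ell)=L/t^2$.\qed

\end{document}
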